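\documentclass[12pt,tightenlines,eqsecnum,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Classical Limit and Number of Bounces in Effective Bianchi Type II Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the long time behavior of the effective Bianchi II model of loop quantum cosmology with a massless scalar field. We treat all solutions in the two sectors of phase space that contain the regime of small connection. In the connection quantization, these solutions are all asymptotic to classical Bianchi I spacetimes in both time directions if and only if the Barbero-Immirzi parameter $\gamma$ exceeds an explicit threshold $\gamma_*$, with $0.09<\gamma_*<1/6$. For $\gamma\le\gamma_*$ some solutions expand exponentially forever, with curvature that does not decay. For $\gamma>\gamma_*$ the number of global bounces has a bound independent of the initial data, but it need not be one. At the usual value $\gamma\approx0.2375$ there are open sets of solutions that bounce, recollapse and bounce again, and an open set with at least four directional bounces. This corrects the counts previously inferred from numerical work. In the extrinsic curvature quantization, by contrast, every solution in these sectors is classical at both ends and has exactly one global bounce, for every $\gamma$.
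\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

In Loop Quantum Cosmology (LQC) the big bang of the flat isotropic model gives way to a single bounce between two large classical universes \cite{AS}. The Bianchi II model is the simplest test of this picture that has both anisotropy and spatial curvature, and it governs the transitions in the Belinskii, Khalatnikov, Lifshitz (BKL) description of generic singularities. It has two standard loop quantizations. The `A' quantization is based on the connection \cite{AWE}, and the `K' quantization on the extrinsic curvature \cite{SWE}.

Corichi and Montoya \cite{CM} integrated the effective equations of the A quantization numerically in several limiting regimes. They concluded that there is one global bounce, that there are at most three directional bounces, and that the solutions look like Bianchi I far from the bounce.

Later work has left these conclusions unproved. Bounds on density, expansion and shear are given in \cite{GS,SWE}. Saini and Singh \cite{SS} excluded strong singularities at finite cosmic time, which does not determine what happens as $t\to\pm\infty$. Wilson-Ewing \cite{WE} derived the change of the Kasner exponents when spatial curvature is negligible at the bounce. Blackmore and Wilson-Ewing \cite{BWE} studied the remaining regime numerically for the vacuum K quantization. Much more is known for Bianchi I, where all the differences $c_ip_i-c_jp_j$ are conserved \cite{Chiou,LB}. In Bianchi II only one of them is.

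Repeated bounces have been seen in other settings: in Bianchi I sectors that have no classical limit \cite{LB}, in simulations of Bianchi II with strings and a magnetic field \cite{RSV}, and in Bianchi I with a different regularization of the constraint, which also has a de Sitter branch \cite{Gan}. We know of no earlier example, of either repeated bounces or exponential expansion, for the model of \cite{CM}.

The purpose of this paper is to decide the three conclusions of \cite{CM} quoted above, with no assumption on the size of the shear or of the spatial curvature. The Bianchi I asymptotics hold for all solutions precisely when $\gamma$ is above a threshold. The two bounce counts are false in general, and we replace the first by a uniform bound. The single global bounce does hold in the K quantization. Our strategy is to find a monotone function that drives every solution toward the vacuum, Locally Rotationally Symmetric (LRS) limit, where the flow is planar. Monotone functions and expansion normalized variables are standard tools for the classical Bianchi models \cite{WainEllis}. No numerical integration is used.

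The paper is organized as follows. Section~\ref{sec:2} fixes the classical variables and the observables. Section~\ref{sec:3} reduces the effective equations to a flow on a compact set. Section~\ref{sec:4} states and proves the results, and Sec.~\ref{sec:5} discusses them. An Appendix bounds the threshold.

\section{Classical Dynamics}
\label{sec:2}

We write the Bianchi II metric as
\begin{equation}
\dd s^2=-\dd t^2+a_1^2(\dd x^1-x^3\dd x^2)^2+a_2^2(\dd x^2)^2+a_3^2(\dd x^3)^2 .
\end{equation}
For a unit fiducial cell and a right-handed triad, the volume is $V=a_1a_2a_3$ and the triad variables are $p_i=V/a_i>0$. They are conjugate to the connection components, $\{c_i,p_j\}=8\pi G\gamma\,\delta_{ij}$. The momentum $p_\phi$ of the scalar field is constant, and we allow $p_\phi=0$. We follow these observables:
\begin{enumerate}
\item The Hubble parameters $H_i=a_i'/a_i$, where a prime is a derivative in cosmic time. A \emph{directional bounce} is a local minimum of one of the $a_i$.
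\item The expansion $\theta=V'/V$. A \emph{global bounce} is a local minimum of $V$, and a \emph{recollapse} is a local maximum.
\item The density $\rho=p_\phi^2/2V^2$.
\item The curvature variable $x=\sqrt{p_2p_3/p_1^3}=V/p_1^2$. The spatial Ricci scalar is $-x^2/2$.
\end{enumerate}
The classical Bianchi I solutions are $a_i\propto|t|^{k_i}$, with $\sum k_i=1$ and $\sum k_i^2\le1$. Equality holds only in vacuum. Classical Bianchi II solutions approach them at large volume \cite{WainEllis}.

\section{Effective Dynamics}
\label{sec:3}

Let $\lambda^2$ be the area gap and put $b_i=\bar\mu_ic_i=\lambda c_ip_i/V$. With lapse $V$, the effective constraint is
\begin{align}
\mathcal C_H&=\frac{V^2F}{8\pi G\gamma^2\lambda^2}-\frac{p_\phi^2}{2}=0,\\
F&=\sum_{i<j}\sin b_i\sin b_j+\nu\lambda x\sin b_1-\tfrac14(\nu+\gamma^2)\lambda^2x^2 .
\end{align}
The value $\nu=1$ gives the A quantization studied in \cite{CM}. The value $\nu=0$ gives the K quantization, where $c_i$ stands for $\gamma$ times the extrinsic curvature component \cite{SWE,BWE}. The constraint says that $F=3\rho/\rho_{\rm crit}\ge0$, with $\rho_{\rm crit}=3/(8\pi G\gamma^2\lambda^2)$.

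In harmonic time, $\dot p_i=8\pi G\gamma\,\partial\mathcal C_H/\partial c_i$ and $\dot c_i=-8\pi G\gamma\,\partial\mathcal C_H/\partial p_i$. The operator $p_i\partial_{p_i}-c_i\partial_{c_i}$ multiplies $V$, $b_j$ and $x$ by $\frac12$, $-\frac12$ and $w_i$ respectively, where $w=(-\frac32,\frac12,\frac12)$. From now on cosmic time is measured in units of $\gamma\lambda$. Then
\begin{equation}\label{ham}
\frac{p_i'}{p_i}=\frac{\partial F}{\partial b_i},\qquad
(Vb_i)'=-V\Big[F-\frac12\sum_jb_j\frac{\partial F}{\partial b_j}+w_i\,x\frac{\partial F}{\partial x}\Big].
\end{equation}
Since $2\theta=\sum_j\partial F/\partial b_j$, these equations keep their form under a common constant shift of the $b_i$.

Choose a sign $\eta=\pm1$ and define
\begin{equation}
\beta_i=b_i-\eta\pi/2,\qquad s_i=\cos\beta_i=\eta\sin b_i,\qquad y=\eta\lambda x .
\end{equation}
We shall use the abbreviations
\begin{gather}
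h_1=s_1-\tfrac12\nu y,\qquad h_{2,3}=s_{2,3}+\tfrac12\nu y,\qquad h=h_1+h_2+h_3,\qquad A_i=h-h_i,\nonumber\\
Q=h_1h_2+h_2h_3+h_3h_1,\qquad \Gamma=\tfrac14\gamma^2y^2,\qquad X_i=A_i\sin\beta_i .
\end{gather}
Thus $A_1=s_2+s_3+\nu y$, $A_2=s_1+s_3$ and $A_3=s_1+s_2$. One finds $F=Q-\Gamma$ and $\partial F/\partial\beta_i=-X_i$. We also set
\begin{equation}\label{YB}
Y=y\,\partial_yF=\nu yh_1-2\Gamma=2F-\sum_is_iA_i,\qquad B=F+\frac12\sum_i\beta_iX_i ,
\end{equation}
where the last form of $Y$ is Euler's identity. Equations \eqref{ham} become
\begin{equation}\label{Vbeta}
\theta=-\frac12\sum_iX_i,\qquad H_i=\theta+X_i,\qquad (V\beta_i)'=-V(B+w_iY).
\end{equation}
They give a closed system for $(\beta,y)$, the same for both values of $\eta$:
\begin{equation}\label{flow}
\beta_i'=-F-\frac12\sum_j(\beta_j-\beta_i)X_j-w_iY,\qquad y'=y\,(\theta+2X_1).
\end{equation}
This system is invariant under the time reversal $(\beta,t)\to(-\beta,-t)$. It conserves $V^2F$ and $V(\beta_2-\beta_3)$. On the invariant set $y=0$, which is the Bianchi I model, it conserves every $V(\beta_i-\beta_j)$. Because $2w_1+3w_2+3w_3=0$, we also have
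\begin{equation}\label{W}
W'=-VB,\qquad\text{where}\quad W=\tfrac18V(2\beta_1+3\beta_2+3\beta_3).
\end{equation}

The region of interest is
\begin{equation}
\D=\{(\beta,y)\in[-\pi,\pi]^3\times\mathbb R:\ F\ge0,\ h\ge0\}.
\end{equation}
We call a Bianchi II solution \emph{principal, in the sector $\eta$}, if its variables $(\beta,y)$ lie in $\D$. Every solution with $|b_i|\le\pi/2$ for all $i$ at some instant is principal. Indeed $Q\ge\Gamma>0$ forces $h\ne0$, and changing $\eta$ changes the sign of $h$. Expanding data with small connection have $\eta=+1$, as do the effective solutions shown in \cite{CM}. Contracting data with small connection have $\eta=-1$.

The eight points $\beta_i=\pm\pi/2$, $y=0$ are equilibria, which we call \emph{corners}. We write $O_+$ for the corner with all $\beta_i=-\pi/2$ and $O_-$ for its time reverse. We call the other six \emph{saddles}.

\begin{lemma}\label{L:D}
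The set $\D$ is compact and invariant, so principal solutions exist for all $t$. On $\D$ we have $|\beta_i|<\pi$, $|h_i|\le h$, $A_i\ge0$ and $\Gamma\le Q\le h^2/3$, and $h$ vanishes only at the corners. Moreover $B\ge0$, and $W$ is strictly decreasing along every orbit that is not a corner.
\end{lemma}

\begin{proof}
The condition $F\ge0$ bounds $y$ and gives $Q\ge\Gamma\ge0$. The identity $\sum h_i^2=h^2-2Q$ then gives the inequalities for $h_i$, $A_i$ and $Q$, and the statement about $h=0$.

If $A_i=0$, then $h_j=0$ for $j\ne i$, so $Q=y=0$, $s_j=0$ and $s_i=h\ge0$. If some cosine were $-1$, then $A_2$ or $A_3$ would vanish, and we have just seen that no cosine is negative in that case. Hence $|\beta_i|<\pi$. The sign of $F$ is preserved, and $h$ can vanish only at an equilibrium, so $\D$ is invariant.

Every term of $B$ is non-negative. Suppose $B=0$ at a point with $h>0$. No $A_i$ can vanish, since then $\beta_jX_j=\pi h/2$ for $j\ne i$. Hence $\beta=0$ and $F=0$. Equation \eqref{YB} then gives
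\begin{equation}\label{beta0}
Y=-2h\ne0\qquad\text{at }\beta=0,\ F=0 .
\end{equation}
So $\beta'\ne0$, and the zeros of $B$ along the orbit are isolated.
\end{proof}

It follows that $s_i$ and $y$ are $O(h)$ on $\D$. For small $h_0$, the set $\{h<h_0\}$ is therefore a disjoint union of small neighborhoods $\U_J$ of the eight corners $J$.

Finally, we need the Raychaudhuri equation at a turning point. Write $C_{ij}=\cos(\beta_i+\beta_j)$ and differentiate $-2\theta=\sum_{i<j}\sin(\beta_i+\beta_j)+\nu y\sin\beta_1$. Where $\theta=0$ we have $\beta_i'=-B-w_iY$ and $y'=2yX_1$, so
\begin{gather}
2\theta'=BM_1-YM_2-2\nu yA_1\sin^2\beta_1\qquad(\text{at }\theta=0),\label{ray}\\
M_1=2(C_{12}+C_{13}+C_{23})+\nu ys_1,\qquad M_2=C_{12}+C_{13}-C_{23}+\tfrac32\nu ys_1 .\nonumber
\end{gather}

\section{Global Behavior of the Solutions}
\label{sec:4}

We first define the threshold. Let $f(u)=\tan u+u$ and $g(u)=3\tan u-u$. For $0<u<\pi/2$, let $\hat u\in(u,\pi/2)$ solve $f(\hat u)=g(u)$, and put
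\begin{equation}\label{gam}
\alpha_2=\sin\hat u-\sin u,\qquad \alpha_1=\frac{2\alpha_2\cos u}{3\cos\hat u},\qquad
\hat\gamma(u)=\frac{\sqrt{\alpha_1(4\alpha_2-\alpha_1)}}{\alpha_1+2\sin u}.
\end{equation}
The Appendix shows that $\hat\gamma$ is positive and analytic, that it tends to zero at both ends of the interval, and that
\begin{equation}
\gamma_*:=\max_u\hat\gamma(u)\qquad\text{satisfies}\qquad0.09<\gamma_*<1/6 .
\end{equation}

\begin{theorem}\label{T1}
Consider the K quantization with any $\gamma>0$, or the A quantization with $\eta=-1$ and any $\gamma>0$, or the A quantization with $\eta=+1$ and $\gamma>\gamma_*$. Every principal solution has the following properties.
\begin{enumerate}
\item[(i)] As $t\to\pm\infty$ we have $b_i\to(\eta\mp1)\pi/2$ and $x\to0$. For some $\delta>0$,
\begin{equation}\label{asym}
tH_i=k_i^\pm+O(|t|^{-\delta}),\qquad a_i=C_i^\pm|t|^{k_i^\pm}\big(1+O(|t|^{-\delta})\big).
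\end{equation}
The exponents satisfy $k_1^\pm<0<k_2^\pm,k_3^\pm$, $\sum k_i^\pm=1$ and $\sum(k_i^\pm)^2\le1$, with equality only if $p_\phi=0$.
\item[(ii)] The number of global bounces is at least one and at most a constant $n(\gamma)$ that does not depend on the solution.
\item[(iii)] In the K quantization there is exactly one global bounce. In the A quantization there is a constant $y_0(\gamma)>0$ such that $\lambda x\ge y_0(\gamma)$ at every recollapse.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Consider the A quantization with $\eta=+1$ and $\gamma\le\gamma_*$. There are principal solutions with $p_\phi\ne0$ for which, as $t\to+\infty$, $x$ tends to a positive constant and $(H_1,H_2,H_3)\to(2H,H,H)$ with $H>0$. For all $\gamma$ outside a discrete subset of $(0,\gamma_*]$, an open set of solutions behaves in this way.
\end{theorem}

\begin{theorem}\label{T3}
Consider the A quantization.
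\begin{enumerate}
\item[(i)] For $1/6\le\gamma\le0.3$, each of the two sectors contains an open set of solutions with at least two global bounces.
\item[(ii)] For $1/6\le\gamma\le0.24$, the sector $\eta=+1$ contains an open set of solutions with at least four directional bounces.
\end{enumerate}
All these solutions have $p_\phi\ne0$ and are classical at both ends, in the sense of \eqref{asym}.
\end{theorem}

We start with three limits of the flow and then combine them. The constant $h_0$ is taken small enough for the next two lemmas to hold on the closures of the $\U_J$.

\subsection{Classical Limit}

\begin{lemma}\label{L:O}
The set $\U_{O_+}$ is forward invariant, and every orbit in it converges to $O_+$. On it $\theta>0$, except at $O_+$. If $y\ne0$, the conclusions of Theorem~\ref{T1}(i) hold as $t\to+\infty$. The time reversed statements hold at $O_-$.
\end{lemma}

\begin{proof}
Near $O_+$ we have $\beta_i=-\pi/2+s_i+O(h^3)$ and $X_i=-A_i+O(h^3)$. Hence
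\[
H_i=h_i+O(h^3),\qquad\theta=h+O(h^3),\qquad y'/y=2h_1-h+O(h^3).
\]
Equations \eqref{flow} and \eqref{YB} give $s_i'=-hs_i-(w_i+\frac12)Y+O(h^4)$, and therefore
\begin{equation}
h_1'=-hh_1-2\Gamma+O(h^4),\qquad h_{2,3}'=-hh_{2,3}+2\Gamma+O(h^4).
\end{equation}
Adding these, $h'=-h^2+2\Gamma+O(h^4)$. Since $\Gamma\le h^2/3$, we get $-2h^2\le h'\le-h^2/4$. This proves invariance and convergence, and shows that $h$ is comparable to $1/t$.

Now let $y\ne0$. Put $q_i=h_i/h$, $Z=2\Gamma/h^2>0$ and $\dd\sigma=h\,\dd t$. Then $\sigma$ is comparable to $\ln t$, and $h$ decays exponentially in $\sigma$. Up to terms $O(h^2)$,
\begin{equation}
\frac{\dd q_1}{\dd\sigma}=-Z(1+q_1),\qquad
\frac{\dd q_{2,3}}{\dd\sigma}=Z(1-q_{2,3}),\qquad
\frac{\dd\ln Z}{\dd\sigma}=4q_1-2Z .
\end{equation}
From $\sum q_i=1$ and $\sum q_i^2\le1$ we get $q_1\ge-1/3$. The first equation then shows that $\int Z\,\dd\sigma<\infty$, so each $q_i$ has a limit $k_i$.

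Suppose $k_1\ge0$. Integrating the first equation from infinity gives $q_1\ge-C\int_\sigma^\infty h^2\,\dd\sigma$, and this lower bound is integrable. The third equation then bounds $\ln Z$ from below, which contradicts $\int Z\,\dd\sigma<\infty$. Hence $k_1<0$. Since $A_2,A_3\ge0$, we also have $k_2,k_3\ge-k_1>0$.

It follows that $Z$ decays exponentially in $\sigma$, so $Z$ and $q_i-k_i$ are $O(t^{-\delta})$ for some $\delta\in(0,1)$. Together with $(1/h)'=1-Z+O(h^2)$, this gives \eqref{asym}. Finally, $Vh$ has a positive limit, so $1-\sum k_i^2=\lim2F/h^2$ is a positive multiple of $p_\phi^2$.
\end{proof}

\subsection{Bianchi I Limit}

\begin{lemma}\label{L:S}
Let $J$ be a saddle. A forward or backward half-orbit contained in $\overline{\U}_J$ converges to $J$ and has $y=0$, and along it $V$ has a finite positive limit. At any point of $\U_J\setminus\{J\}$ where $\theta=0$, we have $\theta'>0$.
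\end{lemma}

\begin{proof}
Let $\varsigma_i$ be the sign of $\beta_i$ at $J$. Equation \eqref{flow} gives $s_i'=\frac\pi4\sum_j(\varsigma_i-\varsigma_j)A_j+O(h^2)$. The signs are not all equal and $\sum A_j=2h$, so
\begin{equation}
\Big(\sum_i\varsigma_is_i\Big)'=\frac\pi4\sum_{i,j}(1-\varsigma_i\varsigma_j)A_j+O(h^2)\ge\pi h+O(h^2)\ge h .
\end{equation}
Thus $h$ is integrable on the half-orbit. Its derivative is bounded, so $h\to0$. Both $\theta$ and $y'/y$ are $O(h)$. Hence $V$ has a finite positive limit, and $y$ can tend to zero only if it vanishes identically.

For the last claim, use \eqref{ray} with $B=\pi h/2+O(h^2)$ and $M_1=2+O(h)$. The other terms are $O(h^2)$.
\end{proof}

The next lemma covers the Bianchi I model and the whole of the K quantization. The identity at the start of its proof also underlies the Bianchi I Friedmann equation of \cite{LB}.

\begin{lemma}\label{L:one}
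At a point of $\D$ that is not a corner, $\nu y=0$ and $\theta=0$ imply $\theta'>0$.
\end{lemma}

\begin{proof}
Here $h_i=s_i$ and $Y=-2\Gamma$. The number $z=\sum_{j<l}e^{i(\beta_j+\beta_l)}$ is real, because $\theta=0$. Also $|z|=|\sum_je^{i\beta_j}|$, so $h\le|z|\le3$ and $z^2=3+2\sum_{j<l}\cos(\beta_j-\beta_l)$. It follows that
\[
4Q=(z+3)(z-1).
\]
The value $z=-3$ occurs only at a corner, so $z\ge1$. Equation \eqref{ray} and $\Gamma\le Q$ give
\[
\theta'=z(B+\Gamma)-2\Gamma C_{23}\ge z(B-F)-(2-z)Q .
\]
This is positive if $z>2$.

Let $1\le z\le2$. Since $Q\le h^2/3\le zh/3$, it suffices to show that $B-F>(2-z)h/3$. We use $2(B-F)\ge\sum(1-s_i^2)A_i$. If all $s_i\ge0$, then $s_i^2\le s_i$, and so $B-F\ge h-Q\ge(3-z)h/3$. If, say, $s_3<0$, then $Q\ge0$ gives $|s_3|\le s_1s_2/(s_1+s_2)\le1/2$. In that case $B-F\ge\frac38A_3>\frac38h$. Both bounds suffice.
\end{proof}

\subsection{Vacuum LRS Limit}

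Consider the invariant sets $\Sigma_\pm=\D\cap\{F=0,\ \beta_2=\beta_3,\ \pm y>0\}$.

\begin{lemma}\label{L:LRS}
Each $\Sigma_\pm$ is a smooth surface homeomorphic to the plane. There is no equilibrium on $\Sigma_-$, and for $\nu=0$ there is none on $\Sigma_+$. For $\nu=1$, the equilibria on $\Sigma_+$ are the points
\begin{equation}\label{eq}
\beta_1=\hat u-\pi/2,\qquad\beta_2=\beta_3=-u-\pi/2,\qquad y=\alpha_1+2\sin u,
\end{equation}
with $\hat\gamma(u)=\gamma$, and their time reverses. At \eqref{eq} we have $(H_1,H_2,H_3)=(2H,H,H)$ with $H>0$.
\end{lemma}

\begin{proof}
On $\Sigma_\pm$ we have $Q=A_1(A_2-A_1/4)=\Gamma>0$, so $A_1,A_2>0$. The $\beta$ derivatives of $F$ then vanish only at $\beta=0$, where $\partial_yF\ne0$ by \eqref{beta0}. This proves smoothness.

Put $r=A_1/2A_2$ and $\zeta=y/2A_2$. Then $(r,\zeta)$ lies on the open half ellipse $r(2-r)=\gamma^2\zeta^2$, $\pm\zeta>0$, and
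\[
s_2=A_2(r-\nu\zeta),\qquad s_1=A_2(1-r+\nu\zeta).
\]
The only restrictions on $A_2>0$ are $s_1\le1$ and $s_2\le1$. The line $r-\nu\zeta=1/2$, on which $s_1=s_2$, passes through the interior point $(1/2,0)$ and meets the half ellipse exactly once. So the allowed values of $(s_1,s_2,y)$ form a set homeomorphic to a closed quadrant, with edges $s_1=1$ and $s_2=1$. The surface consists of four copies of this quadrant, labeled by the signs of $\beta_1$ and $\beta_2$ and glued along the edges. It is therefore a plane.

At an equilibrium, $y'=0$ gives $3X_1=2X_2$. The point $\beta=0$ is excluded by \eqref{beta0}. After a time reversal if necessary, $u_i=\beta_i+\pi/2$ lies in $(-\pi/2,\pi/2)$. Then $s_i=\sin u_i$ and $2A_2\cos u_2=3A_1\cos u_1$. Using $Y=-s_1A_1-2s_2A_2$, we find
\begin{equation}\label{b2}
2\beta_2'=(u_1-u_2)A_1\cos u_1-Y=A_1\cos u_1\,\big[f(u_1)+g(u_2)\big].
\end{equation}
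The functions $f$ and $g$ are odd and increasing, and $g\ge f$ on $[0,\pi/2)$. If $u_2\ge0$, the vanishing of \eqref{b2} would give $u_1\le-u_2$, contradicting $A_2>0$. Hence $u_2=-u<0$ and $u_1=\hat u$, so that $A_2=\alpha_2$ and $A_1=\alpha_1$.

It follows that $\nu y=\alpha_1+2\sin u>0$, which requires $\nu=1$ and $y>0$. The condition $F=0$ becomes $\gamma=\hat\gamma(u)$.

Conversely, at \eqref{eq} with $\gamma=\hat\gamma(u)$ we have $F=y'=\beta_2'=0$. The identity $F'=-2\theta F$ and $X_1\ne0$ then give $\beta_1'=0$. Finally, \eqref{Vbeta} gives $H_1=2H_2=-X_1>0$.
\end{proof}

\subsection{Return to the Classical Regime}

We now prove Theorem~\ref{T1}. Let $\D_*=\D$ if $\nu=0$ or $\gamma>\gamma_*$, and let $\D_*=\D\cap\{y\le0\}$ otherwise. This compact invariant set contains all the solutions in the theorem. By Lemma~\ref{L:LRS}, it contains no equilibrium of $\Sigma_\pm$. For an orbit in $\D_*$, we write $\omega$ for its set of limit points as $t\to+\infty$.

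\emph{Step 1: $\omega$ contains a corner.} Suppose it does not. The forward orbit then has compact closure free of corners. By Lemma~\ref{L:D}, $\int_m^{m+1}B\,\dd t$ has a positive lower bound for integers $m\ge0$. Since $\theta$ is bounded, \eqref{W} gives a constant $c>0$ with
\begin{equation}
W(m+1)\le W(m)-c\,V(m),\qquad\text{while}\quad|W|\le\pi V .
\end{equation}
If $W$ ever becomes negative, then $-W(m)$ grows at least geometrically, and $V\to\infty$. Otherwise $\sum V(m)<\infty$, and $V\to0$.

The functions $F$ and $\beta_2-\beta_3$ are bounded, and they are constant multiples of $V^{-2}$ and $V^{-1}$. They tend to zero in the first case and vanish identically in the second. So $\omega\subset\{F=0,\ \beta_2=\beta_3\}$.

If the orbit has $y=0$, the same reasoning applies to $\beta_1-\beta_2$. Points of $\omega$ then satisfy $\beta_1=\beta_2=\beta_3$ and $F=3s_1^2=0$, so they are corners. This proves the claim for orbits with $y=0$.

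In general, $\omega$ is closed and invariant, so the case just treated shows that it cannot meet $y=0$. Any orbit in $\omega$ therefore stays in a compact subset of $\Sigma_+$ or $\Sigma_-$. By the Poincar\'e--Bendixson theorem \cite{Hartman}, a planar flow with a relatively compact half-orbit has an equilibrium, either in the limit set or inside a periodic orbit. This contradicts Lemma~\ref{L:LRS}.

By Lemma~\ref{L:O}, an orbit with $O_+\in\omega$ converges to $O_+$. Also, $O_-\in\omega$ only for the constant orbit $O_-$, because $O_-$ has arbitrarily small backward invariant neighborhoods.

\emph{Step 2: a non-constant orbit that tends to a saddle $J$ as $t\to-\infty$ tends to $O_+$ as $t\to+\infty$.} By Lemma~\ref{L:S}, the orbit has $y=0$ and $V\to V_0\in(0,\infty)$ in the past. The products $V(\beta_i-\beta_j)$ are constant.

Suppose the orbit approaches a saddle $J'$ along times $t_m\to+\infty$. At every saddle $\max|\beta_i-\beta_j|=\pi$, and a saddle is determined by the differences $\beta_i-\beta_j$. Hence $V(t_m)\to V_0$ and $J'=J$. But then $W(t_m)\to W(-\infty)$, which is impossible because $W$ is strictly decreasing. By Step 1, $O_+\in\omega$.

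\emph{Step 3: an orbit whose set $\omega$ contains a saddle $J$ converges to $J$.} We use a standard argument of Butler--McGehee type. If the orbit does not converge to $J$, then by Lemma~\ref{L:S} it leaves $\U_J$ infinitely often, after passing arbitrarily close to $J$. Since $J$ is an equilibrium, the durations of these visits tend to infinity. The exit points accumulate at a point of $\omega$ with $h=h_0$ whose backward orbit stays in $\overline{\U}_J$.

By Lemma~\ref{L:S} and Step 2, the orbit of that point converges to $O_+$. Hence $O_+\in\omega$, and so $\omega=\{O_+\}$, a contradiction.

\emph{Proof of (i).} By Steps 1 and 3, every orbit in $\D_*$ converges to a corner. An orbit with $y\ne0$ cannot converge to a saddle, by Lemma~\ref{L:S}, so it converges to $O_+$. By time reversal it comes from $O_-$. Lemma~\ref{L:O} now gives (i).

\emph{Proof of (ii).} Let $\mathcal R=\D_*\setminus\bigcup_J\U_J$, a compact set. By Lemmas~\ref{L:O} and \ref{L:S}, recollapses occur only in $\mathcal R$.

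By Steps 1--3 and their time reverses, each point of $\mathcal R$ either enters $\U_{O_+}$ in the future or enters $\U_{O_-}$ in the past. These are open conditions, and the two neighborhoods are forward and backward invariant respectively. By compactness there is a time $T$ such that each point of $\mathcal R$ satisfies at least one of the following: its orbit lies in $\U_{O_+}$ for all $t\ge T$, or it lies in $\U_{O_-}$ for all $t\le-T$. Along one orbit, two visits to $\mathcal R$ of the same type are less than $T$ apart. So all the recollapses of a solution lie in two time intervals of length $T$.

It remains to count zeros of $\theta$ on an interval of fixed length. The ring of polynomials in $\beta_i$, $\cos\beta_i$, $\sin\beta_i$ and $y$ is Noetherian, and it is closed under differentiation along \eqref{flow}. Hence, for some $m$, there is an identity
\[
\theta^{(m)}=\sum_{j<m}P_j\,\theta^{(j)},\qquad\text{with}\quad\sum_j|P_j|\le C\ \text{ on }\D .
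\]
Suppose $\theta$ has $m$ zeros in an interval of length $\ell<\min(1,1/C)$. Rolle's theorem gives $\sup|\theta^{(j)}|\le\ell\sup|\theta^{(m)}|$ on that interval for each $j<m$. The identity then forces $\theta=0$ on the interval, and by analyticity for all $t$. This contradicts (i).

So the number of recollapses has a bound depending only on $m$, $C$ and $T$. Since $V\to\infty$ at both ends, the number of global bounces is one more than the number of recollapses.

\emph{Proof of (iii).} For $\nu=0$, Lemma~\ref{L:one} excludes recollapses. For $\nu=1$, it shows that the compact set $\mathcal R\cap\{\theta=0,\ \theta'\le0\}$ does not meet $y=0$. \qed

\subsection{Small Barbero-Immirzi Parameter}

We prove Theorem~\ref{T2}. For $\gamma\le\gamma_*$ there is an equilibrium \eqref{eq}, and it has $\theta>0$. Since $F'=-2\theta F$, the differential $\dd F\ne0$ is a left eigenvector of the linearization, with eigenvalue $-2\theta<0$. It annihilates the center and unstable subspaces, so it cannot also annihilate the stable subspace. The local stable manifold \cite{Hartman} therefore contains points with $F>0$. Their orbits are the required solutions.

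To obtain an open set, we show that one of the equilibria is a sink. The variable $\beta_2-\beta_3$ contributes the eigenvalue $-\theta$. Let $\mathcal J$ be the linearization of the remaining LRS system. In the coordinates $(\beta_1,\beta_2,\ln y)$, the divergence of \eqref{flow} is $\frac32X_1+3X_2=-3\theta$. The two eigenvalues tangent to $\Sigma_+$ thus have sum $-\theta<0$. They both have negative real part if $\det\mathcal J<0$.

Regard $\Psi=(F,\,3X_1-2X_2,\,\beta_2')$ as a function of $(\beta_1,\beta_2,y,\gamma)$. Along the curve of equilibria,
\[
-2\theta\,\dd F=-X_1\,\dd\beta_1'-2X_2\,\dd\beta_2'+(Y/y)\,\dd y' .
\]
Hence $\det\mathcal J$ equals $\det\partial\Psi/\partial(\beta_1,\beta_2,y)$ times a continuous nonvanishing factor.

The minor $\det\partial\Psi/\partial(\beta_1,y,\gamma)$ never vanishes on this curve. Indeed, $\Psi_2=0$ determines $y$, and $\Psi_1=0$ then determines $\gamma$, each with nonzero derivative. After these eliminations $\Psi_3$ is given by \eqref{b2}, whose $u_1$ derivative is positive at its zeros. Differentiating $\Psi=0$ along the curve and using Cramer's rule, we get
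\begin{equation}
\det\mathcal J=\chi(u)\,\frac{\dd\hat\gamma}{\dd u},
\end{equation}
with $\chi$ continuous and nowhere zero.

If $\gamma<\gamma_*$ is a regular value of $\hat\gamma$, then $\dd\hat\gamma/\dd u$ has opposite signs at the smallest and the largest root of $\hat\gamma(u)=\gamma$. One of these two equilibria is a sink, and its basin contains an open set with $F>0$. The critical values of $\hat\gamma$ are discrete in $(0,\gamma_*]$, because $\hat\gamma$ is analytic and tends to zero at both ends. \qed

\subsection{Solutions with Several Bounces}

We prove Theorem~\ref{T3}, with $\nu=1$. Since $\gamma\ge1/6>\gamma_*$, Theorem~\ref{T1} applies, and $V$, $a_2$ and $a_3$ tend to infinity at both ends. A local maximum of any of these functions therefore lies between two local minima. A transversal zero of $\theta$ or of $H_i$ persists under small changes of the data. So it is enough to exhibit one suitable point of $\D$, with $F>0$, for each claim.

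\emph{A recollapse with $\eta=-1$.} Take $\beta=0$ and $y=-5/3$. Then $h>0$, $\theta=0$ and
\[
B=F=\frac{23-25\gamma^2}{36}>0,\qquad Y=-\frac{55+25\gamma^2}{18},\qquad M_1=\frac{13}3,\qquad M_2=-\frac32 .
\]
Equation \eqref{ray} gives $2\theta'=-(196+550\gamma^2)/108<0$. For $\gamma=0.2375$ this recollapse occurs at $\rho\approx0.20\,\rho_{\rm crit}$.

\emph{A recollapse with $\eta=+1$.} Let $\varphi=\arccos(21/29)$, so that $\sin\varphi=20/29$. Take
\begin{equation}
\beta_1=\beta_2=-\varphi,\qquad\beta_3=\frac\pi2+\varphi,\qquad y=\frac{421}{290}.
\end{equation}
Then $29A=(43.1,\,1,\,42)$ and $841X=(-862,\,-20,\,882)$, so $h>0$ and $\theta=0$. Also $h_1=-1/580$, $C_{12}=41/841$ and $C_{13}=C_{23}=0$.

Put $\xi=841\,\Gamma=443.1025\,\gamma^2$, which is less than $40$ for $\gamma\le0.3$. Using $Q=A_2A_3-h_1^2$, we find the exact values
\begin{gather*}
841F=41.9975-\xi>0,\qquad841Y=-2.105-2\xi,\\
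841M_1=966.1,\qquad841M_2=1367.15,\qquad841^2\cdot2yA_1\sin^2\beta_1=1\,451\,608 .
\end{gather*}
Since $\cos2\varphi=41/841$, we have $\pi/2+2\varphi<\pi-41/841<3.093$. Hence
\[
841B=841F+441(\pi/2+2\varphi)<1406.02-\xi .
\]
Equation \eqref{ray} now gives
\begin{align*}
841^2\cdot2\theta'&<966.1\,(1406.02-\xi)+1367.15\,(2.105+2\xi)-1\,451\,608\\
&<-90\,000+1769\,\xi<0 .
\end{align*}
This proves (i).

\emph{Four directional bounces.} Take $\beta_2=0$, and $\beta_1,\beta_3\in(0,\pi)$ with
\begin{equation}
\cos\beta_1=0.6,\qquad\cos\beta_3=-0.586,\qquad y=2\sin\beta_3-0.414 .
\end{equation}
Then $A=(2\sin\beta_3,\,0.014,\,1.6)$. We have exactly $X_2=0$ and $X_1=X_3=1.6\sin\beta_3$, so $H_1=H_3=0$. To five decimals,
\begin{gather*}
\beta_1=0.92730,\qquad\beta_3=2.19691,\qquad\sin\beta_3=0.81031,\\
y=1.20662,\qquad Q=0.02239,\qquad Y=-0.00400-2\Gamma .
\end{gather*}
For $\gamma\le0.24$ we have $\Gamma<0.021$, so $F>0$. To four decimals, \eqref{flow} gives
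\[
\beta_1'=-0.8514-2\Gamma,\quad\beta_2'=-2.0457+2\Gamma,\quad\beta_3'=0.8026+2\Gamma,\quad y'=1.5644 .
\]
Thus $X_2'=A_2\beta_2'$ lies in $(-0.029,0)$, while
\begin{align*}
X_1'-X_3'&=(s_1A_1+\sin\beta_1\sin\beta_3)\beta_1'-(s_3A_3+\sin\beta_1\sin\beta_3)\beta_3'+y'\sin\beta_1\\
&=1.6206\,\beta_1'+0.2894\,\beta_3'+0.8\,y'>0.047 .
\end{align*}
The rounding errors in the last expression total less than $10^{-3}$. It follows that
\[
2H_1'=(X_1'-X_3')-X_2'>0,\qquad2H_3'=-(X_1'-X_3')-X_2'<0 .
\]
So $a_1$ has a local minimum, and $a_3$ has a local maximum and hence two local minima. The factor $a_2$ has at least one local minimum. This proves (ii). \qed

\section{Discussion}
\label{sec:5}

At the value of $\gamma$ used in \cite{CM}, the Bianchi I asymptotics found there for selected data hold for every principal solution. The asymptotic state is always of cigar type, with $a_1\to0$ and $a_2,a_3\to\infty$. This return to general relativity does not follow from the bounds on density, expansion and shear. Those bounds hold for every $\gamma$, and yet for $\gamma\le\gamma_*$ there are solutions in which the matter dilutes away while the curvature stays at a level set by the area gap.

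The bounce counts of \cite{CM} do not extend to all solutions, even in the sector explored there. Our examples do not conflict with their simulations, which used other data. A recollapse requires $\lambda x\ge y_0(\gamma)$, so it cannot occur in the regime of negligible spatial curvature treated in \cite{WE}. Nor is it an effect of small volume: any point of $\D$ with $y\ne0$ is realized with all the $p_i$ as large as one likes. Since the K quantization never recollapses, the number of bounces distinguishes the two quantizations qualitatively.

Some questions remain open. Our constants $n(\gamma)$ and $y_0(\gamma)$ come from compactness and are not explicit. In particular, we do not know whether two is the largest possible number of global bounces at $\gamma\approx0.2375$. We have not counted the maxima of the shear, which were also studied in \cite{CM}. We have also not shown that the solutions of Theorem~\ref{T2} can have a classical past. Finally, all our statements concern the effective equations, and whether sharply peaked quantum states follow the double bounces is a separate problem.

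\appendix
\section{Bounds on the Threshold}

We have $\tan\hat u<3\tan u$ and $\sin\hat u>\sin u$, so $\cos u<3\cos\hat u$ and $0<\alpha_1<2\alpha_2$. Hence $\hat\gamma$ is positive and analytic. From $\alpha_1(4\alpha_2-\alpha_1)\le4\alpha_2^2$ we get
\begin{equation}\label{gb}
\hat\gamma(u)<\frac{\sin\hat u}{\sin u}-1 .
\end{equation}
The right side tends to zero as $u\to\pi/2$. It also tends to zero as $u\to0$, where $\hat u=u+O(u^3)$. So $\hat\gamma$ attains its maximum, and its range is $(0,\gamma_*]$.

For the upper bound, put $v=\sin u$ and $q=7/6$, and suppose that $\sin\hat u\ge qv$. Then $v<6/7$. With $d_m=\binom{2m}{m}4^{-m}/(2m+1)$, the Taylor series of $\arcsin v$ and $v/\sqrt{1-v^2}$ give
\begin{equation}
0\ge f(\arcsin qv)-g(\arcsin v)=\sum_{m\ge0}d_m\big[(2m+2)q^{2m+1}-(6m+2)\big]v^{2m+1}.
\end{equation}
The terms with $m\ge3$ are positive, since $q^7>5/2$ and $q^9>3$. The first three terms add up to at least $v\,(1/3-0.28v^2-0.08v^4)$, which is positive for $v<6/7$. This is a contradiction. Hence $\sin\hat u<\frac76\sin u$, and \eqref{gb} gives $\gamma_*<1/6$.

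For the lower bound, take $u=0.85$. Then $\hat u\approx1.00171$, $\alpha_2\approx0.0911$ and $\alpha_1\approx0.0744$, which give $\hat\gamma\approx0.093$. Hence $\gamma_*>0.09$.

\begin{thebibliography}{99}

\bibitem{AS} A.~Ashtekar and P.~Singh, \emph{Loop quantum cosmology: a status report}, Class. Quantum Grav. {\bf 28}, 213001 (2011).

\bibitem{AWE} A.~Ashtekar and E.~Wilson-Ewing, \emph{Loop quantum cosmology of Bianchi type II models}, arXiv:0910.1278.

\bibitem{SWE} P.~Singh and E.~Wilson-Ewing, \emph{Quantization ambiguities and bounds on geometric scalars in anisotropic loop quantum cosmology}, arXiv:1310.6728.

\bibitem{CM} A.~Corichi and E.~Montoya, \emph{Effective dynamics in Bianchi type II loop quantum cosmology}, arXiv:1201.4853.

\bibitem{GS} B.~Gupt and P.~Singh, \emph{Contrasting features of anisotropic loop quantum cosmologies: the role of spatial curvature}, arXiv:1109.6636.

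\bibitem{SS} S.~Saini and P.~Singh, \emph{Resolution of strong singularities and geodesic completeness in loop quantum Bianchi-II spacetimes}, arXiv:1707.08556.

\bibitem{WE} E.~Wilson-Ewing, \emph{The loop quantum cosmology bounce as a Kasner transition}, arXiv:1711.10943.

\bibitem{BWE} T.~Blackmore and E.~Wilson-Ewing, \emph{Numerics of Bianchi type II and type IX spacetimes in effective loop quantum cosmology}, arXiv:2303.16747.

\bibitem{Chiou} D.-W.~Chiou, \emph{Effective dynamics, big bounces and scaling symmetry in Bianchi type I loop quantum cosmology}, arXiv:0710.0416.

\bibitem{LB} L.~Linsefors and A.~Barrau, \emph{Modified Friedmann equation and survey of solutions in effective Bianchi-I loop quantum cosmology}, arXiv:1305.4516.

\bibitem{RSV} V.~Rikhvitsky, B.~Saha and M.~Visinescu, \emph{Magnetic Bianchi type II string cosmological model in loop quantum cosmology}, arXiv:1312.2385.

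\bibitem{Gan} W.-C.~Gan, L.~L.~Graef, R.~O.~Ramos, G.~S.~Vicente and A.~Wang, \emph{Genericness of quantum damping of cosmological shear in modified loop quantum cosmology}, arXiv:2604.08912.

\bibitem{WainEllis} J.~Wainwright and G.~F.~R.~Ellis (eds.), \emph{Dynamical Systems in Cosmology} (Cambridge University Press, 1997).

\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, 2nd ed. (SIAM, 2002), Chaps.~VII and IX.

\end{thebibliography}

\end{document}
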